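# EXACT ANGULAR STRUCTURE OF THE RADIATIVE ENERGY LOSS OF A HARD JET IN EXPANDING QUARK–GLUON PLASMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean energy $\Delta E(\theta)$ radiated by a hard parton outside a cone of angle $\theta$ is studied in the soft-gluon BDMPS-Z formalism for an arbitrary expansion law. In the harmonic approximation the integral over gluon energies is done exactly, and gives a series in $\theta^2$ which converges at all angles. The loss is proved to be a positive superposition of Gaussians in $\theta$. The same holds to all orders in opacity for Debye-screened and hard-thermal-loop scattering. The loss therefore has no maximum at any nonzero angle. The small-angle peak found numerically by Baier, Dokshitzer, Mueller and Schiff turns out to be a discontinuity, $\Delta E(0^+)=2\Delta E(0)$. Narrow-cone and wide-cone laws are derived and applied to Bjorken expansion.

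## 1. Introduction

The suppression of jets is one of the main sources of information on the quark–gluon plasma formed in nuclear collisions. A fast parton rescatters in the plasma and radiates gluons coherently, as described by the BDMPS-Z formalism [1,2]. A reconstructed jet, however, loses only the energy that leaves its cone. The relevant quantity is thus the function $\Delta E(\theta)$.

Lokhtin and Snigirev [3] estimated this function numerically for an expanding plasma. They found that it falls with the cone size and that a wide-angle part survives, almost independent of the jet energy. As they pointed out, their cone was an effective parameter and not the true emission angle. Baier, Dokshitzer, Mueller and Schiff (BDMS) [4] treated the true angle for a static medium in the harmonic approximation, and obtained the wide-cone asymptotics. Wiedemann [5] then found a maximum of the loss at a finite angle. The corrected BDMS calculation [6] reduced $R=\Delta E(\theta)/\Delta E(0)$ to a triple oscillatory integral, whose numerical evaluation showed a sharp peak with $R\simeq2$.

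For expanding media, the angle-integrated harmonic spectrum is known analytically [7,8]. An approximate scaling law relates such media to static ones [9], and transverse broadening is known to violate scaling [10]. For realistic scattering rates the double differential spectrum is available numerically [11] and as an expansion around the harmonic limit [12]. Recently Rodríguez Calvo [13] wrote it as an average over a Poisson gas of Gaussian scatterers, and we shall use this representation. We know of no exact evaluation of the remaining energy integral beyond its limits, and of no proof of its sign or monotonicity.

The aim of this paper is to solve that problem. We obtain the exact harmonic loss for any profile, Eq. (19). We then prove a positive representation, Eq. (27), which also covers screened scattering at any opacity. The wide-cone and narrow-cone laws are Eqs. (31) and (34).

## 2. The model of gluon radiation outside a cone in expanding matter

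A parton with colour factor $C_R$ is produced at $t=0$ and leaves the medium at $t=L$. The induced spectrum of soft gluons at small angles is [2,5,11]

$$
\omega\frac{dI}{d\omega\,d^2k}=\frac{\alpha_sC_R}{2\pi^2\omega^2}\,{\rm Re}\int_0^\infty\! dt\int_0^t\! dt_1\int\! d^2r\;e^{-i{\bf k\cdot r}-\int_t^\infty v(s,r)ds}\,\nabla_{\bf r}\!\cdot\!\nabla_{\bf y}{\cal K}(t,{\bf r};t_1,{\bf y})\Big|_{{\bf y}=0}-{\rm vac}.\tag{1}
$$

Here ${\cal K}=\int D{\bf r}\,\exp\int_{t_1}^t ds\,[\,i\omega\dot{\bf r}^2/2-v(s,r)]$. The potential $v=\int d^2q\,(d\Gamma/d^2q)(1-e^{i{\bf q\cdot r}})$ is fixed by the local rate of elastic gluon scattering. The vacuum term has $v=0$, and purely oscillating integrals are adiabatically damped. As in [4,6], the loss outside the cone is

$$
\Delta E(\theta)=\int_0^\infty d\omega\int_{k>\omega\theta}d^2k\;\omega\frac{dI}{d\omega\,d^2k}.\tag{2}
$$

We write $\Delta E(\theta;E)$ when the gluon energy is restricted to $\omega<E$.

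We allow every potential that is a superposition of Gaussian kicks,

$$
v(t,r)=\frac{\hat q(t)r^2}{4}+\int_0^\infty db\,\Lambda(t,b)\left(1-e^{-br^2/4}\right),\qquad 0\le\Lambda\le\frac{c}{b(b+\mu_0^2)},\tag{3}
$$

where $\hat q\ge0$ is integrable and $c,\mu_0$ are positive constants. The harmonic approximation is $\Lambda=0$. The Debye-screened rate [14] and the hard-thermal-loop (HTL) rate [15] correspond to $\hat q=0$ and

$$
\frac{d\Gamma}{d^2q}=\frac{\hat q_0}{\pi(q^2+\mu^2)^2}:\ \ \Lambda=\frac{\hat q_0\,e^{-\mu^2/b}}{b^2};\qquad
\frac{d\Gamma}{d^2q}=\frac{\hat q_0}{\pi q^2(q^2+\mu^2)}:\ \ \Lambda=\hat q_0\,\frac{1-e^{-\mu^2/b}}{\mu^2b}.\tag{4}
$$

The functions $\hat q_0(t)$ and $\mu(t)\ge\mu_0$ may be any bounded profiles.

Let $(t_i,b_i)$ be Poisson points of intensity $\Lambda$, and let $\langle\cdots\rangle$ denote their average. For any path,

$$
e^{-\int v\,dt}=\Big\langle \exp\Big\{-\frac14\int dt\;r^2(t)\Big[\hat q(t)+\sum_i b_i\delta(t-t_i)\Big]\Big\}\Big\rangle .\tag{5}
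$$

Equation (1) is linear in this weight. The full spectrum is therefore an average of harmonic spectra [13], and it suffices to solve the harmonic problem with delta functions allowed in $\hat q$.

Such a medium is described by $Q(t)=\int_t^L\hat q\,ds$, the broadening still to be acquired after time $t$. This function is non-increasing and vanishes for $t\ge L$. We put $Q_0=Q(0)$. For a random medium, Eq. (3) implies

$$
{\rm Prob}(Q_0>\beta)=O(1/\beta),\qquad\beta\to\infty.\tag{6}
$$

Indeed, a kick above $\beta$ has probability at most $cL/\beta$. The sum of the smaller kicks has mean $O(\ln\beta)$ and variance at most $cL\beta$, so Chebyshev's inequality applies.

**Reduction to a Riccati equation.** Put $z=2i\omega$ and $u=\theta^2/4$. Let $S$ solve $S''=-\hat qS/z$ with $S(0)=0$, $S'(0)=1$, and define

$$
p=\frac{S'}{S},\qquad D=zp-Q,\qquad Z=\frac zD,\qquad X=zZ,\qquad\eta=pZ .\tag{7}
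$$

Since $(p-Q/z)'=-p^2$, the function $Z$ is continuous in $t$ and obeys

$$
Z'=\eta^2,\qquad \eta=1+\frac{QZ}{z},\qquad Z(0)=0.\tag{8}
$$

Multiplying the equation for $S$ by $\bar S$ and integrating shows that $S(t)\neq0$ for $t>0$ and $z\notin[0,\infty)$. With $\phi(s)=S(s)/S(t)$ it also gives

$$
p=A-\frac Bz,\qquad A=\int_0^t|\phi'|^2ds\ge\frac1t,\qquad B=\int_0^t\hat q\,|\phi|^2ds\ge0.\tag{9}
$$

Thus $D=Az-B-Q$. On the physical axis $z=iy$ we have ${\rm Re}\,X\ge y^2Q/|D|^2\ge0$.

Let $S_1$ and $p_1$ be the analogues of $S$ and $p$ with initial time $t_1$. The oscillator kernel gives

$$
\nabla_{\bf y}{\cal K}\big|_{{\bf y}=0}=-\frac{\omega^2{\bf r}}{2\pi S_1^2}\,e^{zp_1r^2/4}.
$$

The Wronskian identity $\partial_{t_1}p_1=S_1^{-2}$ makes this a total derivative in $t_1$, as in [8]. Its integral is $(\omega/i\pi)({\bf r}/r^2)e^{zpr^2/4}$. The divergence of this expression is $(\omega^2p/\pi)e^{zpr^2/4}$, up to a contact term that cancels against the vacuum. The integrals over ${\bf r}$ and over $k>\omega\theta$ are now Gaussian:

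$$
\omega\frac{dI}{d\omega}\Big|_{k>\omega\theta}=\frac{2\alpha_sC_R}{\pi}\,{\rm Re}\int_0^\infty dt\left[p\,e^{-uX}-\frac1t\,e^{-uzt}\right].\tag{10}
$$

By (8), $p=X'/X-Q\eta/z$. The first term gives $\int e^{-uX}dX/X$ along a path in ${\rm Re}\,X\ge0$, with $X/(zt)\to1$ at both ends. It therefore cancels the vacuum term exactly, and

$$
\omega\frac{dI}{d\omega}\Big|_{k>\omega\theta}=-\frac{2\alpha_sC_R}{\pi}\,{\rm Re}\,\frac{F(z)}{z},\qquad F(z)=\int_0^Ldt\;Q\,\eta\,e^{-uX}.\tag{11}
$$

**Convergence of the energy integral.** We need estimates of $F$ that are uniform in the profile.

Let ${\rm Re}\,z\le0$. By (9), $|D|\ge\max(Q,|zp|)$, so that $|Q\eta|\le\min(Q,|zp|)$ and $|Z|\le t$. For any real $\psi$ with $\psi(0)=0$ and $\psi(t)=1$,

$$
p=\int_0^t\left(\phi'\psi'-\hat q\,\phi\psi/z\right)ds .
$$

Apply the Cauchy–Schwarz inequality and use $A+B/|z|\le\sqrt2\,|p|$. Choosing $\psi$ to rise linearly on $[t-\delta,t]$, we find

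$$
|zp|\le\sqrt2\,\big[\,|z|/\delta+Q(t-\delta)-Q(t)\big],\qquad0<\delta\le t.\tag{12}
$$

Hence $\int|Q\eta|\,dt\le\delta Q_0+\sqrt2\,(|z|L/\delta+\delta Q_0)$. The choice $\delta^2=|z|L/Q_0$ yields

$$
\int_0^L|Q\eta|\,dt\le4\sqrt{|z|LQ_0}.\tag{13}
$$

The choice $\delta=t$ in (12) gives $|D|^2\le4(|z|^2/t^2+Q_0^2)$. Since $Qe^{-aQ}\le\min(Q_0,1/a)$ for $a>0$, we obtain on the physical axis

$$
|F(iy)|\le\int_0^Ldt\,\min\Big(Q_0,\frac{|D|^2}{uy^2}\Big)\le4\sqrt{\frac{Q_0}{u}}+\frac{4LQ_0^2}{uy^2}.\tag{14}
$$

For large $|z|$, iteration of (8) gives $Z=\sum_nZ_n(t)z^{-n}$ with

$$
Z_0=t,\qquad Z_n'=2QZ_{n-1}+Q^2\!\!\sum_{j+l=n-2}\!\!Z_jZ_l,\qquad Z_n(0)=0.\tag{15}
$$

All terms are positive. The series is majorized by the solution $t/(1-Q_0t/z)$ for constant $Q$, and converges for $|z|>LQ_0$.

For $|z|\ge4LQ_0$ this majorant gives $|\eta-1|\le1/3$ and $|X-zt|\le4Q_0L^2/3$. The total variation of $\eta$ in $t$ is at most $2/3$, and that of $Q/\eta$ is at most $3Q_0$. Using $X'=z\eta^2$ to integrate (11) by parts, we get

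$$
|F(z)|\le\frac{4Q_0}{u|z|}\,\sup_t\left|e^{-uX}\right|,\qquad|z|\ge4LQ_0.\tag{16}
$$

Now put $\xi=uL^2Q_0$ and $y=sLQ_0$. For $\xi\ge1$, use (13) on $s<\xi^{-2/5}$, (14) on $\xi^{-2/5}<s<4$, and (16) on $s>4$. For $\xi<1$, use (13) on all of $s<4$. The result is

$$
\int_0^\infty\frac{dy}{y}\,|F(iy)|\le C\,LQ_0\max\left(\xi^{-1/5},\xi^{-1}\right),\tag{17}
$$

with an absolute constant $C$. The right side grows only as $Q_0^{4/5}$, so by (6) its average is finite.

Thus (2) converges absolutely for every $\theta>0$ and commutes with the Poisson average. The loss outside a fixed cone has a finite limit as $E\to\infty$, which puts the energy independence observed in [3] on a firm footing. In the harmonic case, (16) bounds the contribution of $\omega>E\ge2LQ_0$ by $8\alpha_sC_RQ_0/(\pi\theta^2E)$.

## 3. The angular structure of the energy loss and jet quenching in heavy ion collisions

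**The exact harmonic loss.** Since $F(\bar z)=\overline{F(z)}$, the energy integral of (11) equals $-\alpha_sC_R\int F\,dz/(2\pi iz)$, taken from $-2iE$ to $2iE$. The integrand is analytic for ${\rm Re}\,z<0$. By (13), $F\to0$ at the origin. We may therefore deform the segment into the left semicircle:

$$
\Delta E(\theta;E)=\alpha_sC_R\int_{\pi/2}^{3\pi/2}\frac{d\varphi}{2\pi}\,F(2Ee^{i\varphi}).\tag{18}
$$

For $\theta>0$ the integral over the right semicircle vanishes as $E\to\infty$, by (16), because ${\rm Re}\,X$ is bounded below there. Adding it closes the circle and selects the constant term of the Laurent series of $F$. Therefore

$$
\boxed{\;\Delta E(\theta)=\alpha_sC_R\,g(\theta^2/4),\qquad g(u)=\sum_{n=0}^\infty\frac{(-u)^n}{n!}M_n,\qquad M_n=[z^{-n}]\int_0^Ldt\,Q\,\eta\,Z^n\;}\tag{19}
$$

where $[z^{-n}]$ denotes the coefficient of $z^{-n}$. Each $M_n$ is an explicit iterated integral of $n+1$ factors of $Q$ with a bounded positive weight. The first three are

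$$
M_0=\int_0^L\!Q\,dt,\quad M_1=\int_0^L\!(QZ_1+Q^2t^2)\,dt,\quad M_2=\int_0^L\!\big[Q(2tZ_2+Z_1^2)+3Q^2t^2Z_1\big]dt .\tag{20}
$$

For a single kick $b$ at time $t_0$ one has $Z=t\eta=t/(1-bt/z)$ for $t<t_0$. Then

$$
M_n=\binom{2n}{n}\frac{b^{n+1}t_0^{2n+1}}{2n+1},\qquad g_{b,t_0}(u)=b\int_0^{t_0}ds\;e^{-2ubs^2}I_0(2ubs^2).\tag{21}
$$

The kick with $b=Q_0$ and $t_0=L$ majorizes every profile. The series (19) thus converges for all $\theta$.

At $\theta=0$ the circle cannot be closed. In that case $F\to M_0$ on the semicircle, and (18) gives the known total loss $\Delta E(0)=\frac12\alpha_sC_R\int t\,\hat q\,dt$. Comparison with (19) shows that for every profile

$$
\lim_{\theta\to0^+}\Delta E(\theta)=2\,\Delta E(0).\tag{22}
$$

An energy cutoff smooths this jump. Letting $E\to\infty$ in (18) at fixed $\theta^2E$ gives

$$
\Delta E(\theta;E)\to\alpha_sC_R\int_0^Ldt\,Q(t)\left[\frac12+\frac1\pi\,{\rm Si}\Big(\frac{\theta^2Et}{2}\Big)\right].
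$$

The rise from $R=1$ to $R=2$ therefore occurs at $\theta\sim(EL)^{-1/2}$, a scale set by the cutoff. This agrees with the interpretation in [5], where the excess is attributed to broadening of hard vacuum gluons.

**Positivity.** We now prove that the $M_n$ are the moments of a positive measure on $[0,\infty)$.

We use Nevanlinna's theorem [16] in the following form. Let $f$ be analytic in the upper half-plane, with ${\rm Im}f\le0$ and $iyf(iy)\to m<\infty$. Then $f(x)=\int\nu(dx')/(x-x')$ for a positive measure $\nu$ of mass $m$. This measure vanishes on any interval across which $f$ continues analytically with real values.

Assume first that $\hat q$ is bounded and piecewise continuous. The proof has four steps.

*(i) Inversion of $X$.* By (9), ${\rm Im}Z=-(B+Q)\,{\rm Im}z/|D|^2$. Also, $Z$ is analytic off $[0,LQ_0]$ and tends to $t$ at infinity. Hence $Z=t+\int\sigma_t(dw)/(z-w)$, with a finite positive measure $\sigma_t$ on $[0,LQ_0]$. It follows that

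$$
X(t,z)=tz+\int\sigma_t(dw)+\int\frac{w\,\sigma_t(dw)}{z-w}.\tag{23}
$$

The inversion of such functions is familiar from free probability [17], and the argument is short. Fix $x$ with ${\rm Im}\,x>0$. The map $z\mapsto z+(x-X)/t$ sends the upper half-plane into ${\rm Im}\,z\ge{\rm Im}\,x/t$. It is bounded on ${\rm Im}\,z>{\rm Im}\,x/2t$, so it sends this half-plane into a compact subset of itself.

By Rouché's theorem, $X(t,z)=x$ has exactly one root $z(t,x)$ in the upper half-plane, and this root is simple. It is analytic in $x$, satisfies ${\rm Im}\,z\ge{\rm Im}\,x/t$, and behaves as $x/t$ when $x\to i\infty$.

*(ii) An inequality.* At this root put $W=z+Qx/z=xp$. From $x=z^2/D$ and $W=z+Qz/D$, with $D=Az-B-Q$, we find

$$
A\,{\rm Im}\,x={\rm Im}\,z\left[1-\frac{(B+Q)^2}{|D|^2}\right]\le{\rm Im}\,z\left[1-\frac{Q(B+Q)}{|D|^2}\right]={\rm Im}\,W .\tag{24}
$$

Thus $W$ also lies in the upper half-plane. For $0\le\kappa\le1$ define

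$$
G_{t,\kappa}(x)=\frac{1}{(1-\kappa^2)z+\kappa^2W}=\frac{z}{z^2+\kappa^2Qx}.\tag{25}
$$

This function has negative imaginary part and behaves as $t/x$ when $x\to i\infty$.

On the negative $z$ axis, $X$ increases from $-\infty$ to $0$ with positive derivative, and $p>0$. Both $z$ and $W$ therefore continue analytically to $x<0$ and are negative there. So $G_{t,\kappa}$ is the Cauchy transform of a positive measure of mass $t$ on $[0,\infty)$.

*(iii) The generating function.* Let $G(x)=\sum_nM_nx^{-n-1}$, and take ${\rm Im}\,x$ large. Then

$$
G(x)=\int_0^Ldt\oint_{|z|=4LQ_0}\frac{dz}{2\pi iz}\,\frac{Q\eta}{x-X}.
$$

The function $x-X$ does not wind around zero on this circle and has a simple pole at infinity. It thus has exactly one zero outside the circle, namely $z(t,x)$. The residue there gives $G=\int dt\,Q\eta/(z\,\partial_zX)$.

Differentiating $X(t,z(t,x))=x$ with respect to $t$ gives $\partial_zX\,\dot z=-z\eta^2$. Since $z^2\eta=z^2+Qx$,

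$$
G(x)=-\int_0^Ldt\,\frac{Q\,\dot z}{z^2+Qx}=\int_0^Ldt\;\dot z\,\partial_z\Phi,\qquad\Phi(z,Q)=Q\int_0^1\frac{z\,d\kappa}{z^2+\kappa^2Qx}.
$$

The function $\Phi$ vanishes at $t=0$, where $z=\infty$, and at $t=L$, where $Q=0$. As $d\Phi/dt=\dot z\,\partial_z\Phi-\hat q\,\partial_Q\Phi$, we have $G=\int\hat q\,\partial_Q\Phi\,dt$. Explicitly,

$$
G(x)=\frac12\int_0^Ldt\;\hat q(t)\left[G_{t,1}(x)+\int_0^1d\kappa\;G_{t,\kappa}(x)\right].\tag{26}
$$

This is a positive superposition of the functions (25). Hence $G$ is the Cauchy transform of a positive measure $\nu$ on $[0,\infty)$. By the majorant (21), $G$ is analytic for $|x|>4L^2Q_0$. So $\nu$ is supported in $[0,4L^2Q_0]$ and has moments $M_n$.

*(iv) General media.* Approximate a general $Q$ in $L^1$ by non-increasing piecewise linear functions bounded by $Q_0$. Every $M_n$ converges, and the measures lie in a common compact interval. A weak limit point is again positive and has moments $M_n$. Finally, (17) allows us to average over the Poisson kicks.

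We have thus proved that, for every potential (3), every expansion law and all $\theta>0$,

$$
\boxed{\;\Delta E(\theta)=\alpha_sC_R\int_0^\infty e^{-x\theta^2/4}\,\langle\nu\rangle(dx),\qquad\langle\nu\rangle\ge0\;}\tag{27}
$$

to all orders in opacity.

**Consequences.** In any non-empty medium $\langle M_1\rangle>0$, so (27) gives

$$
\left(-\frac{d}{d\theta^2}\right)^n\Delta E(\theta)>0,\qquad n=0,1,2,\dots\tag{28}
$$

The loss is positive for every cone and decreases strictly. By Hölder's inequality it is also logarithmically convex in $\theta^2$. The induced energy per unit solid angle, $-\pi^{-1}d\Delta E/d\theta^2$, is positive and decreasing as well. It cannot form a ring around the jet, although the spectrum at fixed $\omega$ need not even be positive.

In the harmonic case, consecutive partial sums of (19) lie on opposite sides of the exact value at every angle, because those of $e^{-ux}$ do. Jensen's inequality, applied to $e^{-ux}$ with weight $\nu$ and to $(1-e^{-ux})/x$ with weight $x\nu$, also gives

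$$
M_0\,e^{-uM_1/M_0}\le g(u)\le M_0-\frac{M_1^2}{M_2}\left(1-e^{-uM_2/M_1}\right).\tag{29}
$$

For a static medium, (15) and (20) give $M_0=\hat qL^2/2$, $M_1=\hat q^2L^5/12$ and $M_2=29\hat q^3L^8/630$. Hence

$$
R(\theta)=2-\frac{\chi}{12}+\frac{29\chi^2}{5040}-\dots,\qquad\chi=\hat qL^3\theta^2 .\tag{30}
$$

In the notation of BDMS, $\chi=16\,c^2(L)\theta^2$. They reported $R\simeq2$ at $c(L)\theta\simeq0.1$–$0.2$ [6]. Equation (30) gives $1.99$ and $1.95$ at these two points. The height of their peak is thus confirmed, but the exact integral has no maximum there: it keeps rising towards 2 as $\theta\to0^+$.

**Wide cones.** Consider the harmonic case, with $\hat q$ continuous and positive on $[\tau_0,L]$ and zero before $\tau_0\ge0$. In (26) put $x=-y$, $z=-\zeta$ and $W=-w$, and let $y\to0^+$. Then $w=yp\le\zeta$ and $\zeta^2=y(Q+\zeta p)$.

By (12), $\zeta\le C\sqrt y$ for $t\ge\sqrt y$, with constants now depending on the medium. At fixed $\zeta$, $p$ obeys $p'=\hat q/\zeta-p^2$. Comparison with constant $\hat q$ on a short interval before $t$ gives $\sqrt\zeta\,p\to\sqrt{\hat q(t)}$. Comparison on the whole interval gives $p\ge k\tanh k(t-\tau_0)$, where $k^2=\hat q_{\min}/\zeta$. For fixed $\tau_0<t<L$ it follows that

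$$
\zeta^2/y\to Q,\qquad y^{3/4}/w\to Q^{1/4}\hat q^{-1/2},\qquad w/\zeta\to0 .
$$

The $\kappa$ integral in (26) is bounded in modulus by $1/w$, and is pointwise $o(1/w)$.

The limit can be taken under the time integral. For $t>\tau_0+\sqrt y$ we have $y^{3/4}/w\le C[1+y^{1/4}/(t-\tau_0)]$, and the second term integrates to $O(y^{1/4}|\ln y|)$. The remaining layer contributes $O(y^{1/4})$, because $1/w\le t/y$. Thus

$$
\int_0^\infty du\,e^{-uy}g(u)=-G(-y)\sim\tfrac12\,y^{-3/4}\int dt\,\hat q^{1/2}Q^{1/4}.
$$

Karamata's theorem [18] states that a monotone function with Laplace transform $\sim Cy^{-\rho}$, $\rho>0$, behaves as $Cu^{\rho-1}/\Gamma(\rho)$. We have proved that $g$ is monotone, so

$$
\Delta E(\theta)\sim\alpha_sC_R\,\frac{\Gamma(1/4)}{2\pi\sqrt\theta}\int_{\tau_0}^Ldt\;\hat q^{1/2}(t)\,Q^{1/4}(t),\qquad\theta\to\infty.\tag{31}
$$

For a static medium this becomes $R\sim4\Gamma(1/4)/(5\pi\sqrt{c(L)\theta})$. That is the result of [4], and it provides an independent check of (26).

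**Narrow cones with screened scattering.** Now let $\hat q=0$ in (3). The first order in opacity is $\Delta E_1=\alpha_sC_R\langle\sum_ig_i\rangle$, where $g_i=g_{b_i,t_i}$ is given by (21). We show that all higher orders together vanish as $\theta\to0$. Fix $N\ge2$ and put $\beta=N/(uL^2)$.

Suppose first that $Q_0\le\beta$. The coefficient $M_n$ is a homogeneous polynomial in the $b_i$, whose positive coefficients increase with the $t_i$. Its pure powers reproduce $\sum_ig_i$. Its mixed terms are bounded by setting all $t_i=L$ and using

$$
Q_0^{n+1}-\sum_ib_i^{n+1}\le nQ_0^{n-1}\sum_{i\ne j}b_ib_j .
$$

Summation of the series then gives

$$
\Big|g-\sum_ig_i\Big|\le\frac43\,uL^3e^{4N}\sum_{i\neq j}b_ib_j .\tag{32}
$$

All kicks here are below $\beta$. The average of (32) over this event is therefore $O(u\ln^2u)$ at fixed $N$.

Suppose next that $Q_0>\beta$. By (17), $g\le CL^{3/5}u^{-1/5}Q_0^{4/5}$, and by (6) its average over this event is $O(N^{-1/5})$. The same bound holds for the terms $g_i$ with $b_i>\beta/2$.

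For a term with $b_i\le\beta/2$ we have $g_i\le Lb_i$, and the other kicks must sum to more than $\beta/2$. The Poisson points are independent, so by (6) these terms contribute $O(u|\ln u|)$.

Letting $u\to0$ and then $N\to\infty$ proves that $\Delta E-\Delta E_1\to0$.

For the Debye-screened rate, $\Delta E_1$ can be evaluated with the identities

$$
e^{-a}I_0(a)=\frac2\pi\int_0^{\pi/2}e^{-2a\cos^2\varphi}d\varphi,\qquad\int_0^{\pi/2}K_0(2a\cos\varphi)\,d\varphi=\frac\pi2I_0(a)K_0(a).
$$

The result, valid at all angles, is

$$
\Delta E_1(\theta)=2\alpha_sC_R\int_0^Ldt\;\hat q_0(t)\int_0^tds\;I_0\big(\mu(t)\theta s\big)\,K_0\big(\mu(t)\theta s\big).\tag{33}
$$

At any fixed opacity, the full loss therefore satisfies

$$
\Delta E(\theta)=2\alpha_sC_R\int_0^Ldt\;t\,\hat q_0(t)\left[\ln\frac{2}{\mu(t)\,\theta\,t}+1-\gamma_E\right]+o(1),\qquad\theta\to0.\tag{34}
$$

The logarithm of the jet energy, familiar from the total loss [19], is replaced by a logarithm of the cone angle. The HTL rate in (4) is the uniform average of the Debye-screened rate over squared masses in $(0,\mu^2)$. For it, $1-\gamma_E$ is replaced by $3/2-\gamma_E$.

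**Heavy ion collisions.** Consider Bjorken expansion, $\hat q=a/t$ for $\tau_0<t<L$, in the limit $\tau_0/L\to0$. Then $Q=a\ln(L/t)$, and (20) gives $M_0=aL$, $M_1=11a^2L^3/54$ and $M_2=1247a^3L^5/7500$. Hence

$$
\Delta E(\theta)=\frac{\alpha_sC_R\,aL}{2}\left[2-\frac{11}{108}\,aL^2\theta^2+\frac{1247}{120000}\,(aL^2\theta^2)^2-\dots\right].\tag{35}
$$

The wide-cone coefficient in (31) tends to $2^{5/4}\Gamma(5/4)\,a^{3/4}L^{1/2}$.

The scaling law [9] would replace this plasma by a static one with $\hat q=2a/L$, which has the same total loss. Equations (30), (31) and (35) give the error of this replacement exactly in both limits. The initial slope in $\theta^2$ is only $11/18$ of the static value. The wide-cone loss exceeds the static value by the factor

$$
\frac{5\sqrt2}{4}\,\Gamma(5/4)\simeq1.60 .\tag{36}
$$

At equal total loss, the expanding plasma thus sends about 60% more energy to asymptotically wide angles.

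Averaging over production points and jet directions has positive weight, so it preserves (27) and (28). In the dijet model of [3], each jet is shifted by its mean loss, and the rate above a threshold decreases with both losses. Within that model, radiative dijet suppression can only weaken as the cone is opened, for any collision geometry.

## 4. Conclusions

We have solved for the cone dependence of the mean BDMPS-Z energy loss in an arbitrarily expanding plasma. The harmonic loss is given by the everywhere convergent series (19), and its narrow-cone limit is exactly twice the total loss. For harmonic, Debye-screened and HTL scattering, the loss is a positive superposition of Gaussians in the angle at any opacity. It decreases strictly and survives for every cone. Its wide-cone law is (31) in the harmonic case, and its narrow-cone law is (34) for screened scattering.

These results are exact within Eq. (1), which describes single soft emission at small angles from an eikonal parton. They apply to a jet of finite energy when $E\gg LQ_0$ and $\theta^2EL\gg1$. Equation (31) is an asymptotic statement about this model, and is physically useful only when the medium-induced angular scale is much smaller than $\theta$ while $\theta$ is still small. Collisional loss, medium recoil and secondary branchings [20] are not included, and the last of these become important at sufficiently wide angles.

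## References

[1] R. Baier, Yu.L. Dokshitzer, A.H. Mueller, S. Peigné and D. Schiff, Nucl. Phys. B483 (1997) 291.

[2] B.G. Zakharov, JETP Lett. 63 (1996) 952; hep-ph/9906536.

[3] I.P. Lokhtin and A.M. Snigirev, hep-ph/9704284.

[4] R. Baier, Yu.L. Dokshitzer, A.H. Mueller and D. Schiff, Phys. Rev. C60 (1999) 064902, hep-ph/9907267.

[5] U.A. Wiedemann, Nucl. Phys. A690 (2001) 731, hep-ph/0008241.

[6] R. Baier, Yu.L. Dokshitzer, A.H. Mueller and D. Schiff, Phys. Rev. C64 (2001) 057902, hep-ph/0105062.

[7] R. Baier, Yu.L. Dokshitzer, A.H. Mueller and D. Schiff, Phys. Rev. C58 (1998) 1706.

[8] P. Arnold, Phys. Rev. D79 (2009) 065025.

[9] C.A. Salgado and U.A. Wiedemann, Phys. Rev. Lett. 89 (2002) 092303.

[10] P. Caucal, E. Iancu and G. Soyez, arXiv:2012.01457.

[11] C. Andres, L. Apolinário and F. Dominguez, JHEP 07 (2020) 114.

[12] J. Barata, Y. Mehtar-Tani, A. Soto-Ontoso and K. Tywoniuk, JHEP 09 (2021) 153.

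[13] M. Rodríguez Calvo, arXiv:2611.11606.

[14] M. Gyulassy and X.-N. Wang, Nucl. Phys. B420 (1994) 583.

[15] P. Aurenche, F. Gelis and H. Zaraket, JHEP 05 (2002) 043.

[16] N.I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965), Ch. 3.

[17] H. Bercovici and D. Voiculescu, Indiana Univ. Math. J. 42 (1993) 733; P. Biane, ibid. 46 (1997) 705.

[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.5.

[19] M. Gyulassy, P. Lévai and I. Vitev, Nucl. Phys. B594 (2001) 371.

[20] J.-P. Blaizot, E. Iancu and Y. Mehtar-Tani, Phys. Rev. Lett. 111 (2013) 052001; J.-P. Blaizot, L. Fister and Y. Mehtar-Tani, arXiv:1409.6202.
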